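\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\SG}{\mathfrak S}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks[1]
\title{On complementary bases of the primes of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$ be an integer. A set $B$ of positive integers is a complementary
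basis of order $k$ of the primes if every sufficiently large integer is the sum
of a prime and $k$ elements of $B$. Vu constructed such a set with $O(\log x)$
elements up to $x$. We prove that, for every $k$, there is one with
$O((\log x)^{2/k})$ elements up to $x$. In particular, an arbitrarily small
power of $\log x$ suffices with a bounded number of summands. Under a uniform
Hardy--Littlewood conjecture, the exponent $2/k$ is best possible. The
construction uses the recently established zero-free half-plane for Dirichlet
$L$-functions.
\end{abstract}

\section{Introduction}

We denote by $\PP$ the set of primes, and by $B(x)$ the number of elements up
to $x$ of a set $B$ of positive integers. We call $B$ a \emph{complementary
basis of order $k$} if every sufficiently large integer has the form
\[
 p+b_1+\cdots+b_k,\qquad p\in\PP,\quad b_1,\ldots,b_k\in B.
\]

In 1954, Lorentz \cite{Lorentz} obtained a complementary basis of order $1$
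with $B(x)\ll(\log x)^3$, and Erd\H{o}s \cite{Erdos} improved this to
$B(x)\ll(\log x)^2$. In 1998, Ruzsa \cite{Ruzsa} showed that
$B(x)\ll w(x)\log x$ is possible for any $w(x)\to\infty$ if only almost all
integers are to be represented. In the other direction, Radomskii
\cite{Radomskii} recently proved that $B(x)\gg\log x\log\log x$ for every
complementary basis of order $1$.

In 2002, Vu \cite{Vu} considered higher orders; see also
\cite[Chapter~1]{TaoVu}. A counting argument gives $B(x)\gg(\log x)^{1/k}$ for
order $k$, and Vu constructed a complementary basis of order $2$ with
$B(x)\ll\log x$. Later, Dai and Pan \cite{DaiPan} showed that this set can be
chosen inside the primes if only odd integers are to be represented. These
results leave open how thin a complementary basis of order $k$ can be, and in
particular whether the exponent of $\log x$ can tend to zero as $k$ grows. We
have found no bound better than $O(\log x)$ in the literature, for any order.

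Our main result is the following.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$, there is a complementary basis $B$ of order $k$ with
\[
 B(x)\ll_k(\log x)^{2/k}\qquad(x\ge2).
\]
\end{theorem}

This is the bound that Cram\'er's conjecture on prime gaps would give, since an
interval of $m^k$ integers is a sum of $k$ progressions of length $m$.

The size of the summands can also be prescribed. For positive integers
$r_1,\ldots,r_k$, Chen and Xu \cite{ChenXu} proved that the integers
$p+2^{j_1^{r_1}}+\cdots+2^{j_k^{r_k}}$ have positive lower density when
$r_1^{-1}+\cdots+r_k^{-1}\ge1$. If this sum exceeds $2$, then a small
perturbation of the summands represents all large integers.

\begin{theorem}\label{thm:shape}
Let $k\ge2$, let $r_1,\ldots,r_k$ be positive real numbers, let $\gamma>1$, and
put $\sigma=r_1^{-1}+\cdots+r_k^{-1}$. Suppose that $\sigma>2$, or that
$\sigma=2$ and $\gamma$ is sufficiently close to $1$ in terms of
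$r_1,\ldots,r_k$. Then there are positive integers $b_{i,j}$ with
\[
 b_{i,j}=(1+o(1))\gamma^{j^{r_i}}\qquad(1\le i\le k,\ j\to\infty)
\]
such that every sufficiently large integer has the form
$p+b_{1,j_1}+\cdots+b_{k,j_k}$ with $p\in\PP$.
\end{theorem}

We do not prove unconditionally that the exponent $2/k$ is optimal, but this
follows from a uniform version of the prime tuples conjecture. Let $\SG(\HH)$
be the singular series of $\HH$.

\begin{theorem}\label{thm:lower}
Assume that for every $\eps>0$ there is $c>0$ such that
\begin{equation}\label{eq:HL}
 |\{2x<n\le3x:n-h\in\PP\text{ for all }h\in\HH\}|
 =\SG(\HH)\int_{2x}^{3x}\frac{dt}{\prod_{h\in\HH}\log(t-h)}+O_\eps(x^{1-c})
\end{equation}
for all sets $\HH\subseteq[1,x]$ of at most $(\log x)^{1-\eps}$ integers. Then
every complementary basis $B$ of order $k\ge2$ satisfies
$B(x)\ge(\log x)^{2/k-o(1)}$.
\end{theorem}

To prove Theorems~\ref{thm:main} and~\ref{thm:shape}, we choose the summands at
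random. As in \cite{Erdos,Ruzsa}, one finite set has to serve a whole range
$[N^{1-c},N]$. For this we prove a prime tuples formula with a power saving for
almost all tuples of size at most $(\log N)^{1-\eps}$ inside a random sumset
(Lemma~\ref{lem:tuples}). Its starting point is a power-saving bound for the
Gowers norms of the primes, which we prove directly. The qualitative bound is
due to Green, Tao and Ziegler \cite{GreenTao,GreenTaoMobius,GTZ}, and a weaker
quantitative one is in \cite{TaoTeravainen}.

The only recent result that we use is the theorem, proved in the preprint
\cite{OpenAI}, that no Dirichlet $L$-function has a zero with real part greater
than $7/8$. Any fixed constant less than $1$ would serve equally well.

\section{Preliminary lemmas}

In what follows, $p$ is a prime, $N$ is a large integer, $L=\log N$,
$[X]=\Z\cap[1,X]$ and $\ee(\theta)=\exp(2\pi i\theta)$. The symbol $\E$ denotes
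an average, and $\E_{n\le X}$ is the average over $[X]$. A function is
\emph{$1$-bounded} if its modulus is at most $1$. Implied constants and the
positive constants $c,C$ may depend on the fixed parameters $s,d,k,\eps$ and
$\alpha_1,\ldots,\alpha_k$.

\begin{lemma}\label{lem:zero}
For $x\ge2$, uniformly in $\theta\in\R$, we have
\[
 \sum_{p\le x}\log p=x+O(x^{9/10}),\qquad
 \sum_{n\le x}\mu(n)\ee(\theta n)\ll x^{1-1/200}.
\]
\end{lemma}

\begin{proof}
This is a standard consequence of the half-plane in \cite{OpenAI}; compare
Baker and Harman \cite{BakerHarman}. Contour integration gives the first
estimate. It also shows that the sum of $\mu(n)$ over $n\le y$ in any residue
class modulo $q$ is $O(x^{9/10})$ when $y\le x$ and $q\le x^{1/40}$. Choose a
reduced fraction $a/q$ with $q\le x^{39/40}$ and
$|\theta-a/q|\le q^{-1}x^{-39/40}$. If $q\le x^{1/40}$, then partial summation
bounds the second sum by $O(x^{37/40})$. Otherwise
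\cite[Theorem~13.9]{IK} bounds it by $x^{1-1/160+o(1)}$.
\end{proof}

We recall some facts on Gowers norms; see \cite{Gowers} and
\cite[Appendix~B]{GreenTao}. Let $\CC$ denote complex conjugation. For
$h\in\Z^s$, put
$\Delta_hf(n)=\prod_{\omega\in\{0,1\}^s}\CC^{|\omega|}f(n+\omega\cdot h)$.
For $s\ge2$ and finitely supported $f$, put
\[
 \|f\|_{s,X}^{2^s}=X^{-s-1}\sum_{h\in\Z^s}\sum_n\Delta_hf(n)
 =X^{-s-1}\sum_{h\in\Z^{s-1}}\Big|\sum_n\Delta_hf(n)\Big|^2.
\]
This defines a norm, which is unchanged when $f$ is multiplied by
$\ee(\theta n)$.

A \emph{cylinder product} is a function $\Phi=\Phi_1\cdots\Phi_s$ on $\Z^s$,
where $\Phi_i$ is $1$-bounded and does not depend on the $i$th variable. For
averages over a product of finite sets, repeated use of the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:box}
 |\E_xG(x)\Phi(x)|^{2^s}\le
 \E_{x^0,x^1}\prod_{\omega\in\{0,1\}^s}
 \CC^{|\omega|}G(x_1^{\omega_1},\ldots,x_s^{\omega_s}).
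\end{equation}

We say that a function $F$ on $\Z$ has \emph{type $s$} if $F(x_1+\cdots+x_s)$
is a convex combination of cylinder products. Such functions are $1$-bounded.
They are closed under products, conjugation, the substitutions $n\mapsto bn$
with $b\in\Z$, and linear combinations whose coefficients have moduli of sum at
most $1$. The function $\ee(\theta n)$ has type $s$ for all $s\ge2$.

If $f$ is $1$-bounded with period $M$, then its dual function
\[
 D_sf(n)=\E_{w\in(\Z/M\Z)^s}\prod_{\omega\ne0}\CC^{|\omega|}f(n+\omega\cdot w)
\]
has type $s$. To see this, put $n=x_1+\cdots+x_s$ and replace $w_i$ by
$w_i-x_i$. If $X$ is an integer and $f$ is supported in $[X]$, then we define
$D_sf$ by extending $f$ with period $M=4X$. Cubes modulo $M$ with all vertices
in $[X]$ are cubes in $\Z$, so
\begin{equation}\label{eq:dual}
 \sum_{n\le X}f(n)D_sf(n)=4^{-s}X\|f\|_{s,X}^{2^s}.
\end{equation}

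\begin{lemma}\label{lem:vn}
Let $s\ge2$ and let $f$ be supported in $[X]$. If $\Phi$ is a cylinder product,
$I_1,\ldots,I_s$ are intervals of length $O(X)$, and $F$ has type $s$, then
\[
 \sum_{x\in I_1\times\cdots\times I_s}f(x_1+\cdots+x_s)\Phi(x)\ll X^s\|f\|_{s,X},
 \qquad
 \sum_nf(n)F(n)\ll X\|f\|_{s,X}.
\]
\end{lemma}

\begin{proof}
Absorb the condition $x_s\in I_s$ into $\Phi_1$, and enlarge $I_s$ to an
interval of length $O(X)$ that contains $[X]-(I_1+\cdots+I_{s-1})$. (If the two
intervals are disjoint, the sum is zero.) Apply \eqref{eq:box}. The sum over
$x_s^0,x_s^1$ equals $|\sum_n\Delta_hf(n)|^2$, where $h_i=x_i^1-x_i^0$ for
$i<s$, and each $h$ occurs $O(X^{s-1})$ times. This gives the first bound. For
the second, write $n=x_1+\cdots+x_s$ and average over
$x_1,\ldots,x_{s-1}\in[X]$.
\end{proof}

Let $R_u(n)=\sum_{a\bmod u,\ (a,u)=1}\ee(an/u)$ be the Ramanujan sum, and put
$\kappa=2^{-s-2}$.

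\begin{lemma}\label{lem:ram}
Let $s\ge2$ and suppose that $|a_u|\le u^{\kappa-1}$. For every interval
$I\subseteq[X]$, we have
\[
 \Big\|\one_I\sum_{u\le X^\kappa}a_uR_u\Big\|_{s,X}\ll1.
\]
\end{lemma}

\begin{proof}
Expand the $2^s$th power of the norm as a sum over tuples $(u_\omega)$. Let
$\ell\le X^{1/4}$ be the least common multiple of such a tuple. The function
$\prod_\omega u_\omega^{-1}R_{u_\omega}(n+\omega\cdot h)$ is $1$-bounded and
has period $\ell$ in each variable. Its coefficient has modulus at most
$\prod_\omega u_\omega^\kappa\le\ell^{1/4}$.

Its mean value is a product over the prime powers $p^j\,\|\,\ell$. If $p^j$
divides only one $u_\omega$, then the factor at $p$ vanishes, as we see by
averaging over shifts of $n$ by multiples of $p^{j-1}$. Otherwise the factor
has modulus at most $4p^{-2j}$, since two distinct forms $n+\omega\cdot h$ are
independent modulo $p^j$ and $|R_{p^j}|$ has mean at most $2$. Hence the mean
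value has modulus at most $\tau(\ell)^2\ell^{-2}$.

The point $(n,h)$ ranges over a convex subset of $[-X,X]^{s+1}$, so replacing
the function by its mean costs $O(\ell X^s)$. There are at most $X^{1/4}$
tuples. Thus the $2^s$th power of the norm is
\[
 \ll\sum_\ell\tau(\ell)^{2^s+2}\ell^{-7/4}+X^{1/4+1/16+1/4-1}\ll1.
 \qedhere
\]
\end{proof}

The next lemma lets us insert a prime factor into a variable. It plays the role
that the Tur\'an--Kubilius inequality has in K\'atai's argument \cite{Katai}.

\begin{lemma}\label{lem:insert}
For every $s\ge2$ there is $C$ with the following property. Let
$0<\eta\le1/2$, let $T\ge\eta^{-C}$ be an integer, and let $Y\ge T^C$. Put
$\TT=\PP\cap(T,T+\eta T]$. Then $|\TT|\gg\eta T/\log T$, and every $F$ of type
$s$ satisfies
\[
 \E_{p\in\TT}\big|\E_{n\le Y}F(pn)-\E_{n\le TY}F(n)\big|\ll\eta.
\]
\end{lemma}

\begin{proof}
The bound for $|\TT|$ follows from Lemma~\ref{lem:zero}. Let
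$X=\lfloor TY\rfloor$. Since $X/p=(1+O(\eta))Y$ and $R_p(n)=p\one_{p\mid n}-1$,
the average to be estimated equals
\[
 \frac1X\sum_{n\le X}F(n)\sum_{p\in\TT}\frac{z_p}{|\TT|}R_p(n)+O(\eta)
\]
for suitable $z_p$ of modulus $1$. By Lemmas~\ref{lem:vn} and~\ref{lem:ram},
the first term is $\ll\eta^{-1}T^{-\kappa}\log T\ll\eta$.
\end{proof}

The following two lemmas form a degree-lowering argument, a method introduced
by Peluse and Prendiville \cite{PP}. Here it rests on the fact that $1/t$ is
not a polynomial in $t$.

\begin{lemma}\label{lem:lower}
For every $d\ge2$ there is $C$ with the following property. Let
$0<\delta\le1/2$, and let $A\ge1$ and $T\ge\delta^{-C}$ be integers. Let
$\alpha$ be $1$-bounded and supported in $[A]$, and let $|z_t|\le1$. Suppose
that
\[
 g(n)=\sum_{ta=n,\ T<t\le2T}z_t\alpha(a)
\]
is $1$-bounded and that $\|g\|_{d+1,2TA}\ge\delta$. Then
$\|\alpha\|_{d,A}\ge T^{-C}$.
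\end{lemma}

\begin{proof}
Extend $g$ from $[2TA]$ with period $M=8TA$. Averages over $t$ and $x$ are
taken over $(T,2T]$ and $\Z/M\Z$, respectively. By \eqref{eq:dual},
\[
 \E_t\big|\E_{a\le A}\alpha(a)D_{d+1}g(ta)\big|\ge\delta^{O(1)}.
\]
We have $D_{d+1}g(n)=\E_x\overline{g(n+x)}\,D_d(\Delta_xg)(n)$, and the last
factor has type $d$. Hence Lemma~\ref{lem:vn} and H\"older's inequality give
\[
 \E_{t,x}\big\|\alpha(\cdot)\,\overline g(x+t\,\cdot)\big\|_{d,A}^{2^d}
 \ge\delta^{O(1)}.
\]
It follows that at least $\delta^{O(1)}A^{d-1}$ vectors $h\in\Z^{d-1}$ satisfy
\begin{equation}\label{eq:goodh}
 \E_{t,x}\big|\E_{a\le A}\Delta_h\alpha(a)G_t(x+ta)\big|^2
 \ge\delta_1=\delta^{O(1)},\qquad G_t=\Delta_{th}\overline g.
\end{equation}
Fix such an $h$, and put $W_h(\xi)=\E_{a\le A}\Delta_h\alpha(a)\ee(\xi a)$. We
claim that there are $\xi\in\R/\Z$ and an integer $q$ with
\begin{equation}\label{eq:major}
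 |W_h(\xi)|^2\ge\delta_1/2,\qquad 1\le|q|\le T^{O(1)},\qquad
 \|q\xi\|_{\R/\Z}\le T^{O(1)}/A.
\end{equation}

Write $G_t(x)=\sum_\psi\widehat G_t(\psi)\ee(\psi x)$, where
$\psi\in M^{-1}\Z/\Z$. Then $\sum_\psi|\widehat G_t(\psi)|^2\le1$, and the left
side of \eqref{eq:goodh} equals
$\E_t\sum_\psi|\widehat G_t(\psi)|^2|W_h(t\psi)|^2$. By the large sieve, a
maximal $1/(10A)$-separated subset of $\{\xi:|W_h(\xi)|^2\ge\delta_1/2\}$ has
$O(1/\delta_1)$ elements. So one of its elements $\xi$ satisfies
\begin{equation}\label{eq:mass}
 \E_t\sum_{\|t\psi-\xi\|_{\R/\Z}\le1/(10A)}|\widehat G_t(\psi)|^2\gg\delta_1^2.
\end{equation}
For $T<t\le2T$, put
\[
 Z_t(x)=\E_{a,a'\le A}\,\ee(-\xi(a-a'))G_t(x+t(a-a')),
\]
and put $Z_t=0$ for all other $t$. Then $Z_t$ is $1$-bounded, and
\begin{equation}\label{eq:eigen}
 Z_t(x+ty)=\ee(\xi y)Z_t(x)+O(|y|/A)\qquad(y\in\Z).
\end{equation}
By \eqref{eq:mass},
\[
 \frac1T\sum_{t\in\Z}\E_xZ_t(x)\overline{G_t(x)}
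 =\E_t\sum_\psi|\widehat G_t(\psi)|^2\big|\E_{a\le A}\ee((t\psi-\xi)a)\big|^2
 \gg\delta_1^2.
\]

Now $G_t(x)=\prod_{i=1}^sg_i(x+m_it)$, where $s=2^{d-1}$, each $g_i$ is $g$ or
$\overline g$, and the integers $m_i$ depend only on $h$. On the left side of
the last display, replace $(t,x)$ by $(t+\sum_iu_i,\ x-\sum_im_iu_i)$ and
average over $u\in[T]^s$. The $i$th factor of $G_t$ then does not depend on
$u_i$, and only $O(T)$ values of $t$ contribute. Apply \eqref{eq:box} in the
variable $u$, and then H\"older's inequality in $t$ and $x$.

The pairs $u^0,u^1$ with $u_i^0=u_i^1$ for some $i$ have proportion $O(1/T)$,
which is negligible when $C$ is large. So there are integers $t_0$ and
$y_\omega$ and nonzero integers $v_1,\ldots,v_s$ such that, with
$t_\omega=t_0+\omega\cdot v$,
\[
 |\E_x\Pi(x)|\ge\delta^{O(1)},\qquad
 \Pi(x)=\prod_{\omega\in\{0,1\}^s}\CC^{|\omega|}Z_{t_\omega}(x-y_\omega).
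\]
In particular, every $t_\omega$ lies in $(T,2T]$. Put $P=\prod_\omega t_\omega$
and
\[
 q=\sum_\omega(-1)^{|\omega|}\frac P{t_\omega}
 =P\,s!\,v_1\cdots v_s\int_{[0,1]^s}\frac{dy}{(t_0+y\cdot v)^{s+1}}.
\]
Then $q$ is a nonzero integer, and $P,|q|\le T^{O(1)}$. By \eqref{eq:eigen},
\[
 \Pi(x+P)=\ee(q\xi)\Pi(x)+O(P/A).
\]
Averaging over $x$ gives $|\ee(q\xi)-1|\le T^{O(1)}/A$, which proves
\eqref{eq:major}.

The frequencies allowed by the last two conditions in \eqref{eq:major} can be
covered by $T^{O(1)}$ arcs of length $1/(TA)$. On each arc, $W_h$ varies by
$O(1/T)$. Hence there is one frequency $\xi_0$ with
\[
 \sum_{h\in\Z^{d-1}}|W_h(\xi_0)|^2\ge T^{-O(1)}A^{d-1}.
\]
Up to the factor $A^{-2}$, the left side is a Gowers inner product of order $d$
whose entries are $\alpha(a)$ or $\alpha(a)\ee(\xi_0a)$. By the
Gowers--Cauchy--Schwarz inequality, it is at most
$A^{d-1}\|\alpha\|_{d,A}^{2^d}$. Lemma~\ref{lem:lower} follows.
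\end{proof}

\begin{lemma}\label{lem:typeII}
For every $s\ge2$ there is $C$ with the following property. Let
$0<\delta\le1/2$, and let $A,B\ge\delta^{-C}$ be integers with
$\log(AB)\le1/\delta$. Let $\alpha$ be $1$-bounded and supported in $[A]$, and
let $F$ have type $s$. If
\begin{equation}\label{eq:bilinear}
 \E_{b\le B}\big|\E_{a\le A}\alpha(a)F(ab)\big|^2\ge\delta,
\end{equation}
then $\|\alpha\|_{2,A}\ge\delta^C$.
\end{lemma}

\begin{proof}
We show by downward induction on $d=s,\ldots,2$ that the lemma holds with
$\|\alpha\|_{d,A}$ in its conclusion and with some constant $C_d$. For $d=s$,
apply Lemma~\ref{lem:vn} to $a\mapsto F(ab)$ for a suitable $b$.

Suppose that the assertion holds for $d+1$. Put $\eta=\delta^{K_0}$ and
$T=\lceil\delta^{-K}\rceil$, where $K_0$, $K$ and $C_d$ are chosen sufficiently
large in this order. Let $\TT$ be as in Lemma~\ref{lem:insert}, and put
\[
 B'=\lfloor B/T\rfloor,\qquad \beta_p(b)=\E_{a\le A}\alpha(a)F(pab).
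\]
Below, $p$ ranges over $\TT$ and $b,b'$ range over $[B']$. The function
averaged in \eqref{eq:bilinear} has type $s$, so Lemma~\ref{lem:insert} gives
\[
 \frac\delta2\le\E_{p,b}|\beta_p(b)|^2
 =\E_p\E_{a\le A}\alpha(a)\E_b\overline{\beta_p(b)}F(pab).
\]
By the Cauchy--Schwarz inequality,
\[
 \frac{\delta^2}4\le\E_{b,b'}\E_p\overline{\beta_p(b)}\beta_p(b')\,
 \E_{a\le A}F(pab)\overline{F(pab')}.
\]
Apply Lemma~\ref{lem:insert} to each function
$n\mapsto F(nb)\overline{F(nb')}$. With a total error $O(\eta)$, it replaces
the last average by a $1$-bounded quantity that does not depend on $p$. Hence
there is $b'$ with
\[
 \E_b\big|\E_p\overline{\beta_p(b')}\beta_p(b)\big|\ge\delta^2/8.
\]

Put $g(n)=\delta\sum_{pa=n,\ p\in\TT}\overline{\beta_p(b')}\alpha(a)$. This
function is supported in $[2TA]$. It is $1$-bounded, because an integer
$n\le2TA$ has at most $\log(AB)\le1/\delta$ prime factors in $\TT$. Since
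$|\TT|/T\gg\eta/\log T\ge\eta\delta$, we obtain
\[
 \E_b\big|\E_{n\le2TA}g(n)F(nb)\big|^2
 \ge\Big(\frac{\delta|\TT|}{2T}\cdot\frac{\delta^2}8\Big)^2\ge\delta^{K_1},
\]
where $K_1\ge2$ does not depend on $K$. Also
$\log(2TAB')\le\delta^{-K_1}$. The induction hypothesis therefore gives
$\|g\|_{d+1,2TA}\ge\delta^{K_1C_{d+1}}$. For large $K$, Lemma~\ref{lem:lower}
applies and gives $\|\alpha\|_{d,A}\ge T^{-O(1)}\ge\delta^{C_d}$. This closes
the induction.
\end{proof}

Put
\[
 \vartheta(n)=\one_{\PP}(n)\log n,\qquad
 \Lambda_p(n)=\frac p{p-1}\one_{p\nmid n}.
\]
We compare $\vartheta$ with the approximation used by Heath-Brown
\cite{HeathBrown},
\[
 \Lambda_*(n)=\sum_{u\le N^\kappa}\frac{\mu(u)}{\varphi(u)}R_u(n)
 =\sum_{u\le N^\kappa}\mu^2(u)\prod_{p\mid u}(\Lambda_p(n)-1).
\]
Note that $\Lambda_*(n)\ll\tau(n)L$ for $n\in[N]$.

\begin{lemma}\label{lem:uniform}
For every $s\ge2$ there is $c>0$ such that
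$\|(\vartheta-\Lambda_*)\one_{[N]}\|_{s,N}\ll N^{-c}$.
\end{lemma}

\begin{proof}
Let $U=N^{\kappa/2}$. Vaughan's identity reads
$\Lambda=\Lambda_{\le U}+\Lambda^\sharp+\Lambda^\flat$, where
\[
 \Lambda^\sharp=\mu_{\le U}*\log{}-\mu_{\le U}*\Lambda_{\le U}*1,\qquad
 \Lambda^\flat=\mu_{>U}*(\Lambda_{>U}*1).
\]
On $[N]$, the function $\Lambda-\Lambda_{\le U}-\vartheta$ is $O(L)$ and is
supported on $O(N^{1/2})$ integers. Its norm is therefore $O(N^{-c})$.

Next we treat $\Lambda^\flat$. The function $(\Lambda_{>U}*1)(b)$ lies in
$[0,\log b]$ and vanishes for $b\le U$. By \eqref{eq:dual} and the divisor
bound, there is $F$ of type $s$ with
\[
 \|\Lambda^\flat\one_{[N]}\|_{s,N}^{2^s}
 \le N^{-1+o(1)}\Big|\sum_{ab\le N}\mu_{>U}(a)(\Lambda_{>U}*1)(b)F(ab)\Big|.
\]
Split the sum into ranges $A/2<a\le A$ and $B/2<b\le B$, where $A,B>U$ are
powers of $2$ with $AB<4N$. On $[4N]$, the indicator function of $[N]$ is a
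combination of the functions $\ee(jn/(4N))$ with coefficients of total modulus
$O(L)$, and these functions can be absorbed into $F$. Thus
\[
 \|\Lambda^\flat\one_{[N]}\|_{s,N}^{2^s}
 \le N^{o(1)}\E_{b\le B}\big|\E_{a\le A}\alpha(a)F(ab)\big|
\]
for some such $A,B$ and some $F$ of type $s$, where $\alpha$ is the restriction
of $\mu$ to a subinterval of $[A]$. By Lemma~\ref{lem:zero} and Parseval's
identity, $\|\alpha\|_{2,A}\ll U^{-1/400}$. Hence Lemma~\ref{lem:typeII} shows
that \eqref{eq:bilinear} fails for $\delta=N^{-c}$ when $c$ is small. So
$\Lambda^\flat\one_{[N]}$ has norm $O(N^{-c})$, with a new $c$.

Finally, since $\one_{d\mid n}=d^{-1}\sum_{u\mid d}R_u(n)$, we can write
\[
 \Lambda^\sharp(n)=\sum_{u\le N^\kappa}
 \Big(a_u\log n+a_u'+\frac{\mu(u)}{\varphi(u)}\Big)R_u(n),
 \qquad a_u,a_u'\ll\frac{L^2}u.
\]
Let $u\le N^\kappa$ and $N/2\le x\le N$. Orthogonality of the Ramanujan sums
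and partial summation give
\[
 \sum_{n\le x}\Lambda^\sharp(n)R_u(n)
 =\mu(u)x+\varphi(u)x\big(a_u(\log x-1)+a_u'\big)+O(N^{1/2}).
\]
On the other hand, $R_u(n)=\mu(u)$ when $(n,u)=1$, so Lemma~\ref{lem:zero}
gives
\[
 \sum_{n\le x}(\Lambda-\Lambda_{\le U})(n)R_u(n)=\mu(u)x+O(N^{9/10})
\]
and
\[
 \sum_{n\le x}\Lambda^\flat(n)R_u(n)
 \ll\varphi(u)L\sum_{b\le N/U}(N/b)^{1-1/200}\ll\varphi(u)N^{1-c}.
\]
Taking $x=N$ and $x=N/2$, we get $a_u,a_u'\ll LN^{-c}$. A weighted geometric
mean of this bound and $L^2/u$ gives $a_u,a_u'\ll N^{-c'}u^{\kappa-1}$ for some
$c'>0$. Since $\log n=\int_1^N\one_{n>t}\,dt/t$ on $[N]$, Lemma~\ref{lem:ram}
shows that $(\Lambda^\sharp-\Lambda_*)\one_{[N]}$ has norm $O(LN^{-c'})$.
Lemma~\ref{lem:uniform} follows.
\end{proof}

For distinct integers $h_1,\ldots,h_j$, the singular series is
\[
 \SG(h_1,\ldots,h_j)=\prod_p\E_{n\bmod p}\prod_{i=1}^j\Lambda_p(n+h_i).
\]
We put $\SG=0$ if the $h_i$ are not distinct. The factor at $p$ is at most
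$(1-1/p)^{-j}$, and it is at most $1$ unless $p$ divides one of the differences
$h_i-h_{i'}$ with $i\ne i'$. Since $m/\varphi(m)\ll\log\log(3m)$, it follows
that
\begin{equation}\label{eq:SG}
 0\le\SG(h_1,\ldots,h_j)\le(C\log L)^j\qquad(j\le L,\ |h_i-h_{i'}|\le N).
\end{equation}

A \emph{system with $s$ parts} consists of disjoint finite sets
$V_1,\ldots,V_s$ of vertices, a set $E$ of edges, and an interval $I_v$ of $H$
consecutive integers for each vertex $v$. Every edge $e$ consists of one vertex
from each part, and we require that $\sum_{v\in e}I_v\subseteq[N]$. We choose
$x_v\in I_v$ uniformly and independently, and put $x_e=\sum_{v\in e}x_v$.

\begin{lemma}\label{lem:tuples}
Let $s\ge2$ and $0<\eps<1$. There is $c>0$ such that every system with $s$
parts, with $V_1=\{v\}$, $|E|\le L^{1-\eps}$ and $H\ge N^{1-c}$, satisfies
\[
 \E\Big|\E_{x_v}\prod_{e\in E}\vartheta(x_e)
 -\SG\big((x_e-x_v)_{e\in E}\big)\Big|^2\ll N^{-c}.
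\]
\end{lemma}

\begin{proof}
We work with arbitrary systems, and we allow each $x_v$ to be conditioned on a
residue class $a_v$ modulo a squarefree integer $q$. Let $\E^{(p)}$ be the
expectation in which the $x_v$ are independent and uniform modulo $p$ if
$p\nmid q$, and are equal to $a_v$ if $p\mid q$. For $p\nmid q$, the forms
$x_e$ are uniform and pairwise independent under $\E^{(p)}$. For $1\le d\le s$,
consider the following assertion.

\medskip
\noindent$(\mathrm A_d)$ \emph{For every $0<\eps<1$ there is $c>0$ such that}
\begin{equation}\label{eq:count}
 \E\prod_{e\in E}\vartheta(x_e)
 =\prod_p\E^{(p)}\prod_{e\in E}\Lambda_p(x_e)+O(N^{-c})
\end{equation}
\emph{whenever $|V_1|,\ldots,|V_d|\le2$, $|E|\le L^{1-\eps}$, $q\le N^c$ and
$H\ge N^{1-c}$.}

\medskip
We first prove $(\mathrm A_s)$. Here $|E|\le2^s$. Replace $\vartheta$ by
$\Lambda_*$ at one edge $e$ after another. Once the variables outside $e$ are
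fixed, the other factors and the congruence conditions form $N^{o(1)}$ times a
cylinder product. By Lemmas~\ref{lem:vn} and~\ref{lem:uniform}, the total error
is $O((Nq/H)^sN^{-c'})$ for some $c'>0$ that depends only on $s$.

Now expand each $\Lambda_*(x_e)$ as a sum over squarefree $u_e\le N^\kappa$.
There are at most $N^{1/4}$ terms, and each is
\[
 \prod_p\E^{(p)}\prod_{e:\,p\mid u_e}(\Lambda_p(x_e)-1)+O(qN^{1/4}/H).
\]
Every local factor here has modulus at most $1$. For $p\nmid q$, it vanishes if
$p$ divides exactly one $u_e$, and it has modulus at most $4/p^2$ if $p$
divides at least two. So the main terms, taken over all squarefree $u_e$ and
weighted by the square root of their least common multiple, have absolute sum
$O(q^{1/2}N^{o(1)})$. Hence we may remove the conditions $u_e\le N^\kappa$ with
an error $O(q^{1/2}N^{-\kappa/2+o(1)})$. The complete sum is the product in
\eqref{eq:count}, and $(\mathrm A_s)$ follows for small $c$.

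Next, suppose that $(\mathrm A_d)$ holds. Fix $\eps$, put $J=L^{1-\eps}$, and
let $c_0\le1/4$ be the constant in $(\mathrm A_d)$ for $\eps/2$. Consider a
system with
\[
 |V_i|\le2\quad(i<d),\qquad |E|\le J,\qquad q\le N^{c_0/4},\qquad H\ge N^{1-c_0}.
\]
We discard the vertices that lie in no edge, so there are $O(J)$ variables. We
shall often use the bound $L^{O(J)}=N^{o(1)}$. For $v\in V_d$, put
\[
 C_v=\E_{x_v}\prod_{e\ni v}\vartheta(x_e),\qquad
 S_{v,p}=\E^{(p)}_{x_v}\prod_{e\ni v}\Lambda_p(x_e).
\]
Let $D$ be the product of $|x_e-x_{e'}|$ over all pairs of distinct edges that
have the same vertex in $V_d$. These quantities depend only on the variables
outside $V_d$. We have $D\le N^{J^2}$, and $D=0$ with probability $O(J^2q/H)$.
Put $S_v=\prod_pS_{v,p}$ if $D\ne0$, and $S_v=0$ otherwise. If $v$ lies in
$j_v$ edges, then, as in \eqref{eq:SG},
\begin{equation}\label{eq:size}
 0\le C_v,S_v\le L^{j_v}.
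\end{equation}

Let $(w,G)$ be one of the pairs
\[
 \Big(\prod_{e\ni v}\vartheta(x_e),\ S_v\Big),\qquad
 (1,\ S_v^2),\qquad \Big(1,\ \prod_{v\in V_d}S_v\Big).
\]
Define $(w_p,G_p)$ by replacing $\vartheta$ with $\Lambda_p$ and $S_v$ with
$S_{v,p}$. We claim that, for some $c>0$,
\begin{equation}\label{eq:euler}
 \E wG=\prod_p\E^{(p)}w_pG_p+O(N^{-c}).
\end{equation}

We always have $0\le G_p\le(1-1/p)^{-2J}$. For $p>J$ with $p\nmid q$, we have
$G_p=1+O(J/p)$, and $G_p=1+O(J^2/p^2)$ if also $p\nmid D$. Put $\nu=\eps/4$, so
that $JL^{3\nu}=o(L)$. Use the first bound when $p\le J$ or $p\mid q$, and the
second for the other primes up to $L^3$. This gives
\begin{equation}\label{eq:small}
 \prod_{p\le L^3\text{ or }p\mid q}\Big(1-\frac1p\Big)^{-J}
 \big(1+p^\nu\max|G_p-1|\big)\le q^\nu N^{o(1)}.
\end{equation}
Let $\sum'$ denote a sum over the remaining primes. If $D\ne0$, then at most
$J^2L$ of these primes divide $D$, so
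\[
 {\sum_p}'p^\nu|G_p-1|\ll JL^{3\nu}.
\]
For the same primes we have $w_p\ll1$, and pairwise independence gives
$\E^{(p)}w_p=1+O(J^2/p^2)$. Also, $p\mid D$ has probability at most $J^2/p$
under $\E^{(p)}$. Hence
\[
 {\sum_p}'\Big(|\E^{(p)}w_p-1|+p^\nu\E^{(p)}w_p|G_p-1|\Big)
 \ll{\sum_p}'J^3p^{\nu-2}\ll L^{3\nu}.
\]
For squarefree $u$, put
\[
 g_u=\prod_{p\mid u}(G_p-1),\qquad
 m_u=\prod_{p\mid u}\E^{(p)}w_p(G_p-1)\prod_{p\nmid u}\E^{(p)}w_p.
\]
The preceding estimates show that $\sum_uu^\nu|m_u|\le q^\nu N^{o(1)}$, and
that the same bound holds for $\sum_uu^\nu|g_u|$ when $D\ne0$. We have
$G=\sum_ug_u$ when $D\ne0$, and the product in \eqref{eq:euler} is $\sum_um_u$.
So both series may be truncated at $Q=N^{c_0/2}$ with an error
$O((q/Q)^\nu N^{o(1)})$.

For $u\le Q$, we have $|g_u|\le(u/\varphi(u))^{2J}=N^{o(1)}$. Thus the event
$D=0$ contributes $O(N^{o(1)}Qq/H)$. For each squarefree $u\le Q$, condition on
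the residues of all the variables modulo $\operatorname{lcm}(q,u)\le N^{c_0}$.
The possible residue vectors are equally likely up to a factor $1+O(JqQ/H)$.
On each of them $g_u$ is constant, and the mean of $w$ is given by
$(\mathrm A_d)$, because $w$ involves at most one vertex of $V_d$. By the
Chinese remainder theorem,
\[
 \E wg_u=m_u+O(N^{-c_0+o(1)}).
\]
Summing over $u\le Q$ proves \eqref{eq:euler}.

By the first two cases of \eqref{eq:euler}, both $\E C_vS_v$ and $\E S_v^2$
equal $\prod_p\E^{(p)}S_{v,p}^2+O(N^{-c})$. The same is true of $\E C_v^2$.
Indeed, it is the left side of \eqref{eq:count} for the system in which $V_d$
consists of two copies of $v$. This system has at most $2J\le L^{1-\eps/2}$
edges, so $(\mathrm A_d)$ applies. Therefore
\begin{equation}\label{eq:variance}
 \E|C_v-S_v|^2\ll N^{-c}\qquad(v\in V_d).
\end{equation}
By \eqref{eq:size} and \eqref{eq:variance},
\[
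 \E\prod_{e\in E}\vartheta(x_e)=\E\prod_{v\in V_d}C_v
 =\E\prod_{v\in V_d}S_v+O(N^{-c/2+o(1)}).
\]
If $d\ge2$, then the third case of \eqref{eq:euler} now gives
$(\mathrm A_{d-1})$. Hence $(\mathrm A_1)$ holds, and \eqref{eq:variance} with
$d=1$ and $q=1$ is the assertion of Lemma~\ref{lem:tuples}.
\end{proof}

As in the work of Gallagher \cite{Gallagher} and of Banks, Ford and Tao
\cite{BFT}, we pass from prime tuples to sets without primes by Bonferroni's
inequalities. For finitely many numbers $y_e\in[0,1]$ and an integer $J\ge1$,
they give
\begin{equation}\label{eq:bonf}
 \Big|\prod_e(1-y_e)-\sum_{|E|<J}(-1)^{|E|}\prod_{e\in E}y_e\Big|
 \le\sum_{|E|=J}\prod_{e\in E}y_e.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $k\ge2$, and let $\alpha_1,\ldots,\alpha_k$ be positive numbers with sum
$2$. There is $0<\theta\le1/40$ such that the following holds for all
sufficiently large $N$. Put $H=\lceil N^{1-\theta}\rceil$ and
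$m_i=\lceil2L^{\alpha_i}\rceil$. Let $Y\le N/(2k)$ be an integer, and let
$I_{i,j}\subseteq[Y]$ be intervals of $H$ consecutive integers, for
$1\le i\le k$ and $1\le j\le m_i$. Then there are $b_{i,j}\in I_{i,j}$ such
that every integer in $(kY,N]$ has the form $p+b_{1,j_1}+\cdots+b_{k,j_k}$.
\end{lemma}

\begin{proof}
Put
\[
 \eps=\alpha_k/2,\qquad J=\lfloor L^{1-\eps}\rfloor,\qquad
 \delta=\exp(-J),\qquad M_i=m_1\cdots m_i.
\]
Then $M_{k-1}\ll L^{2-2\eps}$ and $M_k\ge4L^2$. Let $c\le1/4$ be admissible in
Lemma~\ref{lem:tuples} for all $2\le s\le k$, and take $\theta=c/10$.

Choose $b_{i,j}\in I_{i,j}$ uniformly and independently. Define functions
$f_i:(iY,N]\to[0,1]$ by
\[
 f_0(n)=1-\frac{\vartheta(n)}L,\qquad
 f_i(n)=\prod_{j=1}^{m_i}f_{i-1}(n-b_{i,j}).
\]
If $n\in(kY,N]$ is not of the required form, then $f_k(n)=1$. Let $\II_i$ be
the family of intervals of $H$ consecutive integers in $(iY,N]$, and put
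\[
 F_i(I)=\E_{n\in I}f_i(n),\qquad \eta_i=\max_{I\in\II_i}F_i(I).
\]
By Lemma~\ref{lem:zero}, $\eta_0\le1-1/(2L)$. For $n\in(iY,N]$, every interval
$n-I_{i,j}$ belongs to $\II_{i-1}$. So independence gives
\begin{equation}\label{eq:step}
 \E\big(f_i(n)\ \big|\ b_{i',j}\text{ with }i'<i\big)\le\eta_{i-1}^{m_i}.
\end{equation}

We claim that, with probability $1-O(N^{-\theta})$,
\begin{equation}\label{eq:same}
 |F_i(I)-F_i(I')|\le\delta\qquad(1\le i<k,\ I,I'\in\II_i).
\end{equation}
Fix $i<k$. There is a family $\II'\subseteq\II_i$ of $O(N^{2\theta})$ intervals
such that each member of $\II_i$ is a translate of a member of $\II'$ by at
most $HN^{-\theta}$. Such a translation changes $F_i$ by $O(N^{-\theta})$.

For $e=(j_1,\ldots,j_i)\in[m_1]\times\cdots\times[m_i]$, put
$b_e=b_{1,j_1}+\cdots+b_{i,j_i}$. Then
$f_i(n)=\prod_e(1-\vartheta(n-b_e)/L)$. For a set $E$ of such indices, put
$\SG_E=\SG((-b_e)_{e\in E})$. There are $N^{o(1)}$ sets $E$ with $|E|\le J$.
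Apply Lemma~\ref{lem:tuples} with $s=i+1$ to the intervals $I$ and $-I_{i',j}$,
where $i'\le i$. It shows that
\[
 \sum_{I\in\II'}\sum_{|E|\le J}
 \Big|\E_{n\in I}\prod_{e\in E}\vartheta(n-b_e)-\SG_E\Big|
\]
has expectation at most $N^{2\theta-c/2+o(1)}\ll N^{-2\theta}$. So this sum is
at most $N^{-\theta}$ with probability $1-O(N^{-\theta})$. By \eqref{eq:SG},
\begin{equation}\label{eq:tail}
 L^{-J}\sum_{|E|=J}\SG_E\le\Big(\frac{CM_i\log L}{JL}\Big)^J\le\exp(-2J).
\end{equation}
Hence, with the same probability, \eqref{eq:bonf} gives
\[
 F_i(I)=\sum_{|E|<J}(-L)^{-|E|}\SG_E+O(\delta^2+N^{-\theta})\qquad(I\in\II_i).
\]
The main term does not depend on $I$, and \eqref{eq:same} follows.

Now fix one interval $I_i^*\in\II_i$ for each $1\le i<k$. By \eqref{eq:step}
and Markov's inequality, the event
$F_i(I_i^*)\le\eta_{i-1}^{m_i}+\delta$ has conditional probability at least
$\delta/2$, whatever the $b_{i',j}$ with $i'<i$ are. These $k-1$ events
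therefore hold together with probability at least
$(\delta/2)^{k-1}=N^{-o(1)}$. This exceeds the probability that \eqref{eq:same}
fails. So we can fix the $b_{i,j}$ with $i<k$ in such a way that
\[
 \eta_i\le\eta_{i-1}^{m_i}+2\delta\qquad(1\le i<k).
\]
The derivative of $x^m$ is at most $m$ on $[0,1]$. By induction, it follows that
\[
 \eta_i\le\exp(-M_i/(2L))+2iM_i\delta\qquad(1\le i<k).
\]
Since $M_{k-1}/L=o(J)$ and $\log L=o(J)$, we obtain
\[
 \eta_{k-1}\le(1+L^{-3})\exp(-M_{k-1}/(2L)).
\]

Finally, choose the $b_{k,j}$ at random. Since $m_k\ll L^2$, \eqref{eq:step}
gives
\[
 \E\sum_{kY<n\le N}f_k(n)\le N\eta_{k-1}^{m_k}
 \le2N\exp(-M_k/(2L))\le\frac2N<1.
\]
For some choice, then, $f_k(n)<1$ for all $n\in(kY,N]$.
Lemma~\ref{lem:cover} is proved.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Put $\alpha_i=2/(\sigma r_i)$, and let $\theta$ be given by
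Lemma~\ref{lem:cover}. Note that $\theta$ does not depend on $\gamma$. Put
\[
 \rho=1-\theta/4,\qquad N_\ell=\exp(\rho^{-\ell}),
\]
so that $N_{\ell-1}=N_\ell^\rho$. For a sufficiently large integer $\ell$, let
$N=\lceil N_\ell\rceil$ and $Y=\lfloor2N_{\ell-2}\rfloor$, and let $H$ and
$m_i$ be as in Lemma~\ref{lem:cover}. Then $kY\le N_{\ell-1}\le N/2$. Since
$\rho^3>1-\theta$, we also have $H=o(N_{\ell-3})$.

The number of positive integers $j$ with
\begin{equation}\label{eq:window}
 N_{\ell-3}<\gamma^{j^{r_i}}\le N_{\ell-2}
\end{equation}
is
\[
 (1+o(1))\big(\rho^{2/r_i}-\rho^{3/r_i}\big)\Big(\frac L{\log\gamma}\Big)^{1/r_i}.
\]
This is at least $m_i$ if $\sigma>2$, and also if $\sigma=2$ and $\gamma$ is
sufficiently close to $1$. For each $i$, select $m_i$ such integers $j$, and
apply Lemma~\ref{lem:cover} to the intervals
\[
 \lfloor\gamma^{j^{r_i}}\rfloor+[H]\subseteq[Y].
\]
For the selected $j$, we obtain integers $b_{i,j}=(1+o(1))\gamma^{j^{r_i}}$
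that represent every integer in $(N_{\ell-1},N_\ell]$ in the required form.

The ranges \eqref{eq:window} for different $\ell$ are disjoint, so we can make
these choices for all large $\ell$ at once. For every pair $(i,j)$ that is
never selected, put $b_{i,j}=\lceil\gamma^{j^{r_i}}\rceil$.
Theorem~\ref{thm:shape} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:shape} with $r_1=\cdots=r_k=k/2$ and a suitable
$\gamma=\gamma(k)>1$. The set $B$ of all the $b_{i,j}$ is a complementary basis
of order $k$. If $b_{i,j}\le x$, then $j\ll_k(\log x)^{2/k}$. Hence
$B(x)\ll_k(\log x)^{2/k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We compare the primes with a random sieve, following the idea of \cite{BFT}.
Suppose that $B(y)^k\le(\log y)^{2-2\eps}$ for some fixed $0<\eps<1/2$ and for
arbitrarily large $y$. For such $y$ we have $B(y)=o(\log y)$, so there is
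$x\in[\sqrt y,y/3]$ with $B\cap(x/k,3x]=\emptyset$. Put $L=\log x$ and
$J=\lfloor L^{1-\eps}\rfloor$. Let $S$ be the set of sums of $k$ elements of
$B\cap[1,x/k]$. Then $S\subseteq[x]$ and $|S|\ll L^{2-2\eps}$, and every
integer in $(2x,3x]$ belongs to $\PP+S$.

For $2x\le t\le3x$, put
\[
 Z(t)=\sum_{\HH\subseteq S,\ |\HH|<J}
 \frac{(-1)^{|\HH|}\SG(\HH)}{\prod_{h\in\HH}\log(t-h)}.
\]
There are $x^{o(1)}$ sets $\HH\subseteq S$ with $|\HH|\le J$. As in
\eqref{eq:tail}, the corresponding terms with $|\HH|=J$ have total modulus at
most $\exp(-2J)$. By \eqref{eq:HL} and \eqref{eq:bonf}, the number of integers
in $(2x,3x]$ outside $\PP+S$ is
\begin{equation}\label{eq:missed}
 \int_{2x}^{3x}Z(t)\,dt+O(x\exp(-2J)).
\end{equation}

Let $z=x^{1/4}$, and let $n$ be uniform modulo $\prod_{p\le z}p$. For $h\in S$,
put
\[
 y_h=\frac1{\log(t-h)}\prod_{p\le z}\Lambda_p(n-h).
\]
Then $\E y_h\le1/L$, and $0\le y_h\le1/2$ by Mertens' theorem. For
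$|\HH|\le J$, the primes $p>z$ contribute a factor $1+O(L^4/z)$ to $\SG(\HH)$.
So \eqref{eq:bonf} and Jensen's inequality give
\[
 Z(t)+O(\exp(-2J))=\E\prod_{h\in S}(1-y_h)
 \ge\E\exp\Big(-2\sum_{h\in S}y_h\Big)\ge\exp(-2|S|/L).
\]
Since $|S|/L=o(J)$, the quantity \eqref{eq:missed} is positive. This
contradiction proves Theorem~\ref{thm:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakerHarman}
R. C. Baker and G. Harman, Exponential sums formed with the M\"obius function,
\emph{J. London Math. Soc.} (2) 43 (1991), 193--198.

\bibitem{BFT}
W. Banks, K. Ford and T. Tao, Large prime gaps and probabilistic models,
\emph{Invent. Math.} 233 (2023), 1471--1518.

\bibitem{ChenXu}
Y.-G. Chen and J.-Z. Xu, On integers of the form
$p+2^{k_1^{r_1}}+\cdots+2^{k_t^{r_t}}$, \emph{J. Number Theory} 258 (2024),
66--93.

\bibitem{DaiPan}
L.-X. Dai and H. Pan, The additive complements of primes and Goldbach's
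problem, \emph{Acta Arith.} 162 (2014), 209--221.

\bibitem{Erdos}
P. Erd\H{o}s, Some results on additive number theory,
\emph{Proc. Amer. Math. Soc.} 5 (1954), 847--853.

\bibitem{Gallagher}
P. X. Gallagher, On the distribution of primes in short intervals,
\emph{Mathematika} 23 (1976), 4--9.

\bibitem{Gowers}
W. T. Gowers, A new proof of Szemer\'edi's theorem,
\emph{Geom. Funct. Anal.} 11 (2001), 465--588.

\bibitem{GreenTao}
B. Green and T. Tao, Linear equations in primes,
\emph{Ann. of Math.} (2) 171 (2010), 1753--1850.

\bibitem{GreenTaoMobius}
B. Green and T. Tao, The M\"obius function is strongly orthogonal to
nilsequences, \emph{Ann. of Math.} (2) 175 (2012), 541--566.

\bibitem{GTZ}
B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers
$U^{s+1}[N]$-norm, \emph{Ann. of Math.} (2) 176 (2012), 1231--1372.

\bibitem{HeathBrown}
D. R. Heath-Brown, The ternary Goldbach problem,
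\emph{Rev. Mat. Iberoamericana} 1 (1985), 45--59.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc., Providence, 2004.

\bibitem{Katai}
I. K\'atai, A remark on a theorem of H. Daboussi,
\emph{Acta Math. Hungar.} 47 (1986), 223--225.

\bibitem{Lorentz}
G. G. Lorentz, On a problem of additive number theory,
\emph{Proc. Amer. Math. Soc.} 5 (1954), 838--841.

\bibitem{OpenAI}
OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$,
preprint, September 30, 2026, \texttt{github.com/openai/math}.

\bibitem{PP}
S. Peluse and S. Prendiville, Quantitative bounds in the nonlinear Roth
theorem, \emph{Invent. Math.} 238 (2024), 865--903.

\bibitem{Radomskii}
A. Radomskii, Additive complements to the primes and large gaps between
Romanoff numbers, arXiv:2610.14127.

\bibitem{Ruzsa}
I. Z. Ruzsa, On the additive completion of primes,
\emph{Acta Arith.} 86 (1998), 269--275.

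\bibitem{TaoTeravainen}
T. Tao and J. Ter\"av\"ainen, Quantitative bounds for Gowers uniformity of the
M\"obius and von Mangoldt functions, \emph{J. Eur. Math. Soc.} 27 (2025),
1321--1384.

\bibitem{TaoVu}
T. Tao and V. H. Vu, \emph{Additive Combinatorics},
Cambridge Univ. Press, Cambridge, 2006.

\bibitem{Vu}
V. H. Vu, High order complementary bases of primes,
\emph{Integers} 2 (2002), A12.

\end{thebibliography}

\end{document}
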